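\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\title{Flat Flying Saucers in Exceptional Contact Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spin-frame on the space of two-planes in a projective three-manifold defines a $G_2$ contact structure. We find all spin-frames for which this structure is flat, locally and on a dense open set. There are three families. They are governed by an arbitrary function of three variables, by special surfaces in ${\rm SL}(4,\R)/{\rm SL}(3,\R)$, and by the $G_2$ Toda equations. The first family consists of the flat flying saucers. We construct and classify these for every cubic form and, in particular, for $F_4$, $E_6$, $E_7$, and $E_8$. We also obtain the twistor and Dirac operators of $G_2$ contact geometry directly from the Lie bracket and the exterior derivative.
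\end{abstract}

\section{Introduction}
A cubic form $N$ on $\R^n$ determines a Lagrangian cone in a symplectic vector space of dimension $2n+2$, swept out by the multiples of
\[(1,\,t,\,-dN(t),\,N(t)),\qquad t\in\R^n.\]
For $N=t^3$ it is the cone of simple spinors in $\bigodot^3\R^2$. A field of such cones in a contact distribution is a $G_2$ contact structure. The norms of the other cubic Jordan algebras similarly give the parabolic contact structures of types $B$, $D$, $F_4$, $E_6$, $E_7$, and~$E_8$ \cite{LM,The}.

Eastwood and Nurowski \cite{EN1,EN2} built $G_2$ contact structures on the configuration space of a flying saucer in a projective three-manifold, using two $1$-forms as extra data. They computed the torsion and found flat examples over flat projective space. Eastwood and Moy \cite{EM} (see also \cite{Moy}) replaced these `saucer data' by an arbitrary spin-frame on a Legendrean contact manifold and expressed flatness as eight differential equations. In Section~\ref{frames} we extend their construction and formula to every cubic form. Our main purpose, however, is to solve the equations. Over a projective three-manifold, near every point of a dense open set, a solution is of one of the following types.
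\begin{itemize}\itemsep=0pt
\item It comes from saucer data and has a normal form containing one arbitrary function of three variables (Theorem~\ref{saucer_thm}). The projective structure is usually curved.
\item The projective structure is flat and the spin-frame comes from a surface in ${\rm SL}(4,\R)/{\rm SL}(3,\R)$ satisfying a first-order system (Theorem~\ref{flat_thm}).
\item The projective structure is curved and is constructed, together with the spin-frame, from a solution of the $G_2$ Toda equations or of a degeneration of them (Theorem~\ref{curved_thm}).
\end{itemize}
Conversely, everything on this list is a solution. Theorem~\ref{saucer_thm} holds in all dimensions and for every non-zero cubic form. The classification of frames other than saucer data is carried out only for~$G_2$. The nearest earlier result that we know is the Kerr theorem of Manno, Nurowski, and Sagerschnig \cite{MNS}. It describes a single integrable Legendrean distribution tangent to the cones of the flat $G_2$ structure. Our problem concerns two such tangent distributions, which together must come from a projective structure.

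Another question is left open in \cite[Section~7]{EM}. The twistor and Dirac operators of $G_2$ contact geometry are obtained there from a preferred partial connection, and a direct construction is wanted. We give one in Section~\ref{operators}. The connection itself belongs to the general theory \cite{CS}, for which see also \cite{A}.

Everything is smooth and local. We use the summation convention, abbreviate $\theta^a\wedge\theta^b$ to $\theta^{ab}$, and take $\theta^{ab}(X,Y)=\theta^a(X)\theta^b(Y)-\theta^a(Y)\theta^b(X)$.

\section{Cubic contact geometry}\label{cubic}
Fix a non-zero cubic form $N(t)$ on $\R^n$. Write $N_i$ and $N_{ijk}$ for its partial derivatives and $\partial_s$ for differentiation in the direction $s\in\R^n$. Let $i,j,k$ run from $1$ to $n$ and $\mu,\nu$ from $0$ to~$n$.

Let $C$ be a manifold of dimension $2n+3$ with contact distribution $H=\ker\alpha$. A frame $D_\mu,V^\mu$ of $H$ is \emph{adapted} if $d\alpha(V^\mu,D_\nu)=\delta^\mu_\nu$ and $d\alpha(D_\mu,D_\nu)=d\alpha(V^\mu,V^\nu)=0$. For such a frame, put
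\begin{equation}\label{cone}
X=u^\mu D_\mu+\xi_\mu V^\mu,\qquad Y=\partial_sX=v^\mu D_\mu+\eta_\mu V^\mu,\qquad
\mbox{where } u=(1,t^i),\ \xi=(N,-N_i).
\end{equation}
Euler's identity gives
\begin{equation}\label{euler}
\xi(u)=-2N\qquad\mbox{and}\qquad\xi(v)=\eta(u)=-\partial_sN.
\end{equation}
Hence $d\alpha(X,Y)=0$. Differentiating, we see that $d\alpha(\partial_{s'}X,\partial_sX)=-d\alpha(X,\partial_{s'}\partial_sX)$ is both skew and symmetric in $s,s'$, so it vanishes.

An \emph{$N$-contact structure} is a field of cones in $H$ that is locally the Zariski closure of the multiples of $X(t)$, for some contact form and adapted frame. It is \emph{flat} if it is locally isomorphic to the model
\begin{equation}\label{model}
\alpha=dz+a\,dx+b_i\,dy^i,\quad D_0=\partial_x-a\partial_z,\quad D_i=\partial_{y^i}-b_i\partial_z,\quad V^0=\partial_a,\quad V^i=\partial_{b_i}.
\end{equation}
For the norms of the split cubic Jordan algebras, this model is the flat parabolic contact structure of the corresponding type \cite{The}. For $G_2,F_4,E_6,E_7,E_8$ we have $n=1,6,9,15,27$, respectively.

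\begin{prop}\label{tensorial}
If $X$ is a section of the cone and $Y$ is tangent to the cone at $X$, then
\[\Psi(X,Y)\equiv d\alpha([X,Y],X)\]
depends only on the values of $X$ and $Y$ at each point. Its vanishing is independent of $\alpha$, and it vanishes for a flat structure.
\end{prop}
\begin{proof}
Since $d\alpha(X,Y)=0$, the bracket lies in $H$, so rescaling $\alpha$ merely rescales $\Psi$. If the parameters in (\ref{cone}) and the coefficients of $X$ and $Y$ are allowed to be functions, then the bracket acquires extra multiples of $X$, $\partial_sX$, and $\partial_{s'}\partial_sX$. All are orthogonal to $X$. In (\ref{model}), with constant parameters, the bracket is zero.
\end{proof}

We call $\Psi$ the \emph{torsion}. For $G_2$, the next section identifies it with the harmonic curvature, for which formul{\ae} are given in \cite{The,EN2,EM}. In that case $\Psi=0$ is therefore equivalent to flatness \cite[Section~4.2.8]{CS}.

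\section{The twistor and Dirac operators}\label{operators}
Take $N=t^3$. As in \cite{EM}, we have $H=\bigodot^3S[-1]$ and $\Lambda^2S=\Lambda^0[1]$, and contact forms are sections of $\Lambda^0[-1]$. A contact form trivialises the densities and equips $S$ with a skew form. Products of three spinors are then vector fields, which we normalise by $d\alpha(\chi^3,\phi^3)=\la\chi,\phi\ra^3$. We regard symmetric spinors as multilinear forms. The tangent plane to the cone at $\chi^3$ is $\chi^2S$.

Three natural constructions are available. The first is the torsion, which defines a septic $\psi$ by
\begin{equation}\label{septic}
\Psi(\chi^3,\chi^2\xi)=\tfrac13\la\chi,\xi\ra\,\psi(\chi^7).
\end{equation}
The second is the Lie derivative of the cone along $Z\in H$, namely
\[(\cK Z)(\chi^6)=d\alpha([X,Z],X),\qquad X=\chi^3.\]
This is tensorial in $\chi$, because derivatives of $X$ are orthogonal to $X$. Replace $(\alpha,Z)$ by $(\Omega\alpha,\Omega Z)$. The two terms involving $d\Omega$ are $\Omega\,d\Omega(X)\,d\alpha(Z,X)$ and $\Omega\,d\Omega(X)\,d\alpha(X,Z)$, and they cancel. So $\cK$ is invariant on $H[1]=\bigodot^3S$. The third is the Rumin operator, invariant on $\Lambda^1_H=\bigodot^3S[-2]$ and given by
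\[d(Z\hook d\alpha)(\chi^3,\chi^2\xi)=\la\chi,\xi\ra\,(\cR Z)(\chi^4).\]
To obtain operators on spinors, we apply $\cK$ and $\cR$ to cubes and divide.

\begin{Theorem}
For a nowhere vanishing spinor field $\phi$ there are a unique quartic $\cT\phi$ and a unique quadratic $\cD\phi$ such that
\begin{align}
\cK(\phi^3)(\chi^6)&=3\la\phi,\chi\ra^2\,\cT\phi(\chi^4)-\la\phi,\chi\ra\,\psi(\phi^2\chi^5),\label{twistor}\\
\cR(\phi^3)(\chi^4)&=\tfrac32\la\phi,\chi\ra^2\,\cD\phi(\chi^2)+2\la\phi,\chi\ra\,\cT\phi(\phi\chi^3)+\tfrac13\psi(\phi^3\chi^4).\label{dirac}
\end{align}
The operators $\cT$ and $\cD$ are linear, and they are invariant on $S$ and $S[-4/3]$, respectively. Up to constant factors, they are $\nabla_{(ABC}\phi_{D)}$ and $\nabla_{AB}{}^C\phi_C$.
\end{Theorem}
\begin{proof}
Uniqueness is clear. For existence, we check the formul{\ae} against the partial connection $\nabla$ of \cite[Proposition~7.1]{EM}. Put $T(X,Z)=\nabla_XZ-\nabla_ZX-[X,Z]_H$, projecting along the Reeb field. The cited result says that $\nabla$ preserves the skew form and that the Levi-trace-free part of $T$ lies in $\bigodot^7S$. The cyclic sum of $d\alpha(T(X,Y),Z)$ vanishes because $d\alpha$ is closed and parallel. As $\bigodot^7S$ cannot contribute to $\Lambda^3_H\cong\bigodot^3S$, the trace of $T$ is zero. Hence
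\[d\alpha\big(\chi^3,T(\xi^3,\phi^3)\big)=\la\xi,\phi\ra\,\psi(\chi^3\xi^2\phi^2)\]
for some septic. Since $\nabla_Z\chi^3\in\chi^2S$, we have $\Psi(X,Y)=d\alpha(X,T(X,Y))$. Polarising shows that this septic is the one in (\ref{septic}).

Let $A=\la\nabla_{\chi^3}\phi,\xi\ra$ and $A'=\la\nabla_{\chi^2\xi}\phi,\chi\ra$. The symmetric part and the trace of $\nabla\phi$ are given by
\[A+3A'=4\,\cT\phi(\chi^3\xi),\qquad A-A'=\la\chi,\xi\ra\,\cD\phi(\chi^2).\]
Then $\cK(\phi^3)(\chi^6)=d\alpha(\nabla_{\chi^3}\phi^3,\chi^3)+d\alpha(\chi^3,T(\chi^3,\phi^3))$, which is (\ref{twistor}). Likewise,
\begin{align*}
\la\chi,\xi\ra\cR(\phi^3)(\chi^4)&=d\alpha(\nabla_{\chi^3}\phi^3,\chi^2\xi)-d\alpha(\nabla_{\chi^2\xi}\phi^3,\chi^3)+d\alpha(\phi^3,T(\chi^3,\chi^2\xi))\\
&=2\la\phi,\chi\ra\la\phi,\xi\ra\cT\phi(\chi^4)+\la\phi,\chi\ra^2(A-3A')+\tfrac13\la\chi,\xi\ra\psi(\phi^3\chi^4).
\end{align*}
Now (\ref{dirac}) follows from $A-3A'=\frac32(A-A')-\frac12(A+3A')$ and $\la\phi,\xi\ra\chi-\la\phi,\chi\ra\xi=\la\chi,\xi\ra\phi$.

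Invariance of $\cT$ on $S$ is manifest from (\ref{twistor}). Suppose that $\phi$ has weight $w$, and change the scale by $\Omega$, with $\Upsilon=d\log\Omega$. The symbols of $\cR$ and $\cT$ show that the left hand side of (\ref{dirac}) and the middle term on the right change by $3w+2$ and $\frac32w$ times $\la\phi,\chi\ra^2\Upsilon(\phi\chi^2)$, respectively. These agree exactly when $w=-4/3$.
\end{proof}

By linearity, the operators extend across the zeros of $\phi$.

\section{Torsion via Legendrean frames}\label{frames}
Let $H=E\oplus F$ be a Legendrean contact structure. A contact form and a frame $D_\mu$ of $E$ determine an adapted frame with $V^\mu\in F$, and hence an $N$-contact structure. By definition, every $N$-contact structure arises locally in this way. Choose $1$-forms $\theta^\mu,\varphi_\mu$ dual to $D_\mu,V^\mu$ on $H$. Modulo $\alpha$, we may write
\begin{equation}\label{structure}
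d\theta^\mu\equiv-\gamma^\mu{}_\nu\wedge\theta^\nu+\Sigma^\mu,\qquad
d\varphi_\nu\equiv\gamma^\mu{}_\nu\wedge\varphi_\mu-\epsilon\wedge\varphi_\nu+\Pi_\nu,
\end{equation}
where $\Sigma^\mu\in\Lambda^2F^*$ and $\Pi_\nu\in\Lambda^2E^*$ are the obstructions to integrability. For example, take $\theta^\mu,\varphi_\mu$ to annihilate the Reeb field, set $\epsilon=0$, and read off $\gamma$ from the mixed components. The other components then follow from $d^2\alpha=0$. This $\gamma$ is the preferred partial connection, but any solution of (\ref{structure}) will do. For $Z\in H$, put
\begin{equation}\label{q}
q_Z(t)=\xi(\gamma(Z)u)+\epsilon(Z)N=r(Z,t)N+B_Z(t)-\partial_{k(Z)}N,
\end{equation}
where
\[r(Z,t)=\gamma^0{}_i(Z)t^i,\qquad k^i=\gamma^i{}_0,\qquad B_Z=(\gamma^0{}_0+\epsilon)(Z)N-\gamma^i{}_j(Z)t^jN_i.\]

\begin{prop}\label{formula}
With $X$ and $Y$ as in \eqref{cone},
\[\Psi(X,Y)=2q_Y-(\partial_sq_Z)\big|_{Z=X}+\xi_\mu\Sigma^\mu(X,Y)-u^\mu\Pi_\mu(X,Y).\]
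\end{prop}
\begin{proof}
Keep $t$ and $s$ constant. On $H$ we have $X\hook d\alpha=\xi_\mu\theta^\mu-u^\mu\varphi_\mu$, and $\Psi$ is the exterior derivative of this form evaluated on $(X,Y)$. By (\ref{structure}), the terms other than those in $\Sigma$ and $\Pi$ are
\[2\xi(\gamma(Y)u)-\epsilon(Y)\xi(u)-\xi(\gamma(X)v)-\eta(\gamma(X)u)+\epsilon(X)\eta(u).\]
Now use (\ref{euler}).
\end{proof}

When $N=t^3$, the cone is a twisted cubic tangent to both $E$ and $F$. This is the information carried by the pair $o_A,\iota^A$ of \cite[Section~9]{EM}, so we call it a \emph{spin-frame}. Write
\[X=X_0+tX_1+t^2X_2+t^3X_3,\qquad (X_0,X_1,X_2,X_3)=(D_0,D_1,-3V^1,V^0),\]
and introduce the $1$-forms $r=\gamma^0{}_1$, $k=\gamma^1{}_0$, and $B=\gamma^0{}_0+\epsilon-3\gamma^1{}_1$. Let $r_j=r(X_j)$, and so on. Evaluate $\Pi_\nu$ on $(X_0,X_1)$ and $\Sigma^\mu$ on $(X_2,X_3)$. Then we recover eight obstructions, as in \cite{EM}:
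\begin{equation}\label{eight}
\begin{split}
\Psi={}&-\Pi_0+(6k_0-\Pi_1)t-3B_0t^2-(4r_0+B_1+6k_2)t^3\\
&+(B_2-2r_1-12k_3)t^4+3B_3t^5+(2r_3-3\Sigma^1)t^6+\Sigma^0t^7.
\end{split}
\end{equation}

\section{Flying saucers in all dimensions}\label{saucers}
Let $M$ be a projective manifold of dimension $n+2$, and let $\nabla$ be a torsion-free connection in its projective class, with curvature $R$. On $C=\mathbb P(T^*M)$ the contact distribution splits as $E\oplus F$. Here $F$ is vertical and $E$ is the horizontal lift of the tautological hyperplane $\ker p$, with which we identify it.

Choose a frame $D_\mu,D_\infty=e$ of the pull-back of $TM$ with $D_\mu\in\ker p$, and normalise $\alpha=p$ by $p(e)=1$. Let $\omega^a{}_b$ be its connection forms. Cartan's structure equations give (\ref{structure}) with
\begin{equation}\label{projective}
\varphi_\mu=-\omega^\infty{}_\mu,\quad\gamma^\mu{}_\nu=\omega^\mu{}_\nu,\quad\epsilon=\omega^\infty{}_\infty,\quad\Sigma=0,\quad-u^\mu\Pi_\mu(X,Y)=p(R(u,v)u).
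\end{equation}

We shall need a standard piece of linear algebra. For a tensor $R$ satisfying the first Bianchi identity, in dimension at least three, the following are equivalent:
\begin{itemize}\itemsep=0pt
\item $p(R(u,v)u)=0$ whenever $u,v\in\ker p$,
\item $p(R(u,v)w)=0$ whenever $u,v,w\in\ker p$,
\item the trace-free (Weyl) part vanishes, that is, for some bilinear form $\mathsf P$,
\begin{equation}\label{schouten}
R(u,v)w=\mathsf P(v,w)u-\mathsf P(u,w)v-(\mathsf P(u,v)-\mathsf P(v,u))w.
\end{equation}
\end{itemize}
Indeed, each of the first two conditions defines a proper submodule for the general linear group containing (\ref{schouten}), and the Weyl tensors form an irreducible module.

\emph{Saucer data} are given by a coframe $\theta^0,\theta^i,\theta^\infty$ on $M$, with dual frame $e_0,e_i,e$. Where $p(e)\ne0$, we put
\[p=\theta^\infty+a\theta^0+b_i\theta^i,\qquad D_0=e_0-ae,\qquad D_i=e_i-b_ie.\]
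For $N=t^3$ this is the construction of \cite{EN2}, with $1$-forms $\theta^0,\theta^1$ and volume form $\theta^0\wedge\theta^1\wedge\theta^\infty$. Write $\theta^\bullet=(\theta^i)$ and $P=\ker\theta^0$, and define
\[\cN(w)=N(\theta^\bullet(w))\,e,\qquad\Phi(w)=\cN(w)/\theta^0(w),\qquad\mbox{for } w\in TM.\]
Then $\xi$ is minus the derivative of $p\circ\Phi$ at $u$. In co\"ordinates on $M$, with Christoffel symbols $\Gamma$, the vertical part of $X$ is therefore the derivative of $\frac12p(\Gamma(u,u)-2\Phi(u))$ along $\ker p$. So the cone depends only on $\Gamma-2\Phi$.

This reveals a gauge freedom. For any functions $g^i$ on $M$, replace $\theta^i$ by $\theta^i+g^i\theta^0$. The difference $\tilde\Phi-\Phi$ is a quadratic form, so the change
\begin{equation}\label{gauge}
\tilde\Gamma(w,w)=\Gamma(w,w)+2(\tilde\Phi-\Phi)(w)
\end{equation}
gives a new projective structure with the same field of cones. It turns out that this freedom accounts for all flat saucers.

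\begin{Theorem}\label{saucer_thm}
Let $N$ be any non-zero cubic form. For the $N$-contact structure defined by saucer data, the following are equivalent:
\begin{itemize}\itemsep=0pt
\item it is flat,
\item its torsion vanishes,
\item locally there are co\"ordinates $(x,y^i,z)$ and functions $g^i(x,y,z)$ such that
\[\Phi=\frac{N(dy+g\,dx)}{dx}\,\partial_z\]
and the geodesics, parameterised by $x$, are the solutions of
\[y''=0,\qquad z''=2N(y')-2N(y'+g).\]
\end{itemize}
The functions $g^i$ are arbitrary. The projective structure is flat if and only if
\[N_{ijk}\,dg^i\wedge(dy^j+g^jdx)=0.\]
\end{Theorem}
\begin{proof}
The normal form is obtained from (\ref{model}) by (\ref{gauge}), so it is flat. Flat structures have no torsion. Suppose, then, that $\Psi=0$.

Write $\Gamma^a(w,w')=-(\nabla_w\theta^a)(w')$ and $D_t=t^iD_i$. In (\ref{q}), $q_Z$ vanishes for vertical $Z$. For $w\in\ker p$ we have $q_w=p((\nabla_w\Phi)(u))$, with
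\begin{gather*}
r(w,t)=\Gamma^0(w,D_t),\qquad k(w)=\Gamma^\bullet(w,D_0),\\
B_w=\big(\Gamma^0(w,e_0)+\Gamma^\infty(w,e)+b_i\Gamma^i(w,e)\big)N-\partial_{\Gamma^\bullet(w,D_t)}N.
\end{gather*}
Thus $\Psi$ is a polynomial in $a,b,s,t$, and we may compare coefficients.

\emph{The hyperplane field.} The terms of degrees $4$ and $3$ in $t$ give
\begin{gather}
2r(D_s,t)N-r(D_t,s)N-r(D_t,t)\partial_sN=0,\label{deg4}\\
2B_{D_s}-(\partial_sB_w)|_{w=D_t}-\partial_s\big(r(D_0,t)N\big)=0.\label{deg3}
\end{gather}
The terms of degree $2$ give $B_{D_0}=0$ when we set $s=t$.

With $s=t$, equation (\ref{deg4}) says $r(D_t,t)=0$ for all $b$, so $\Gamma^0$ is skew on $P$. Then (\ref{deg4}) reduces to $\Gamma^0(D_s,D_t)=0$. With $s=t$, equation (\ref{deg3}) says $B_{D_t}=-4r(D_0,t)N$. Its left hand side is independent of $a$, so $\Gamma^0(e,D_t)=0$. Hence $\Gamma^0$ vanishes on $P\times P$.

In particular, $P$ is integrable. Rescaling $\theta^0$ and $e$ so as to preserve $\Phi$, we may take $\theta^0=dx$. Now $\nabla dx$ is symmetric and vanishes on $P\times P$, so a projective change achieves $\nabla dx=0$. From now on $\Gamma^0=0$.

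\emph{The cubic form.} Differentiating $B_{D_t}(t)=0$ and comparing with (\ref{deg3}) gives $B_{D_s}=0$. Since $B_{D_0}=0$ for all $a$, it follows that $B_w=0$ for all $w\in TM$. With $\kappa=\Gamma^\bullet(w,e)$, the part of $B_w$ that is linear in $b$ gives
\[N(t)\kappa+(\partial_\kappa N)\,t=0.\]
Applying $dN(t)$ yields $4N\partial_\kappa N=0$, whence $\kappa=0$. So the line field $\R e$ is parallel. The rest of $B_w=0$ says that $\cN|_P$ is parallel.

Let $\cN(\cdot,\cdot,\cdot)$ be the third derivative of $\cN$, and regard $k(w)$ as $\nabla_we_0$ modulo $e$. We now have $(\nabla_w\Phi)(u)=-\frac12\cN(k(w),u,u)$. Proposition~\ref{formula} becomes $\Psi=p(R'(u,v)u)$, where
\[R'=R+A,\qquad A(u,v)w=\cN(k(u),v,w)-\cN(k(v),u,w).\]

\emph{The curvature.} The tensor $R'$ satisfies the first Bianchi identity, so it has the form (\ref{schouten}). Each $A(u,v)$ kills $e$ and takes values in $\R e$. Hence $R'(u,v)$, like $R(u,v)$, annihilates $dx$ and $\cN|_P$ and preserves $\R e$.

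From $dx\circ R'=0$ we find that $\mathsf P$ vanishes on $P\times P$ and that $\mathsf P(e_0,v)=2m(v)$ for $v\in P$, where $m(v)=\mathsf P(v,e_0)$. Thus
\[R'(e_0,v)w=-2m(w)v-m(v)w\qquad\mbox{for } v,w\in P.\]
Preserving $\R e$ forces $m(e)=0$. Annihilating $\cN|_P$ forces $m(v)\cN(w)+m(w)\partial_v\cN(w)=0$, and $v=w$ gives $m=0$. Therefore, for some function $\rho$,
\[R'(u,v)w=\rho\,dx(w)\big(dx(v)u-dx(u)v\big).\]

We claim that $\rho=\rho(x)$. The Hessian of $\nabla_w\Phi$ is $-\cN(k(w),\cdot,\cdot)$. By the Ricci identity, the cyclic sum over $u,v,v'$ of $(\nabla_{v'}A)(u,v)w$ is therefore the cyclic sum of the Hessian of $R(v',v)\cdot\Phi$ evaluated on $(u,w)$. Since $A$ acts trivially on $\Phi$, this Hessian is
\[-\rho\,\cN\big(dx(v)v'-dx(v')v,\,u,\,w\big),\]
whose cyclic sum is zero. So $R'$ satisfies the second Bianchi identity. This gives $d\rho(u)v=d\rho(v)u$ for $u,v\in P$. As $P$ has rank at least two, the claim follows.

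\emph{The normal form.} Solve $\upsilon'=\upsilon^2+\rho$ and $\tilde x''=2\upsilon\tilde x'$ with $\tilde x'\neq0$. The projective change by $\Upsilon=\upsilon\,dx$ makes $d\tilde x$ parallel and changes $\mathsf P$ by $-\nabla\Upsilon+\Upsilon\otimes\Upsilon$. So we may suppose that $\rho=0$. Then $TM/\R e$ is flat, and we choose a parallel section $\tilde e_0$ of it with $dx(\tilde e_0)=1$.

Use (\ref{gauge}) to replace $e_0$ by $\tilde e_0$. This changes neither the cones nor the connection on $TM/\R e$, and it makes $k=0$. Applying what we have proved to the new data shows that $\tilde\nabla$ is flat and $\tilde\Phi$ is parallel. In suitable affine co\"ordinates, $\tilde\Phi=N(dy)\partial_z/dx$. Undoing (\ref{gauge}) gives the normal form.

Finally, in the normal form, $k=-dg$ and $R=-A$. Since $A(u,v)$ kills $e$ and takes values in $\R e$, the condition that $p(A(u,v)w)=0$ for $u,v,w\in\ker p$ is equivalent to $A=0$. This is the last assertion.
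\end{proof}

For $G_2$, the projectively flat saucers are thus given by the solutions of
\[g_z=0,\qquad g_x=g\,g_y.\]
Any other function, for example $g=z$, gives a flat saucer in a curved projective manifold.

\section{Spin-frames on the flat model}\label{flat}
From now on $N=t^3$ and the spin-frame is arbitrary. In this section $M$ is projectively flat, so $C$ is locally the space of incident points and planes in $\mathbb{RP}^3$. Consider moving frames $e_0,\dots,e_3$ in $\R^4$, with dual frames $e^0,\dots,e^3$, for which $[e_0]$ is the point and $[e^3]$ is the plane. Write $de_b=e_a\omega^a{}_b$, where
\[(\omega^a{}_b)=\begin{pmatrix}\mu_0&\xi&\eta&\pi\\ x&\mu_1&r&\sigma\\ y&k&\delta&\tau\\ \alpha&u&w&\mu_3\end{pmatrix}.\]
Taking $(\theta^0,\theta^1,\varphi_0,\varphi_1)=(x,y,-u,-w)$ defines a spin-frame, and every spin-frame arises in this way. We may suppose the frames to be unimodular for a volume form $\epsilon_{abcd}$, after choosing its sign suitably. Let $\epsilon^{abcd}$ be the dual volume form, with $\epsilon^{0123}=\epsilon_{0123}=1$. In (\ref{eight}), $r$ and $k$ are as displayed and $B=-4\delta$. Use subscripts for coefficients in the coframe $x,y,u,w,\alpha$. The torsion vanishes if and only if
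\begin{equation}\label{six}
k_x=r_u=\delta_x=\delta_u=0,\qquad\delta_y=r_x+\tfrac92k_w,\qquad\delta_w=k_u-\tfrac16r_y.
\end{equation}

The solutions are described by the quadric $\{W_aZ^a=1\}={\rm SL}(4,\R)/{\rm SL}(3,\R)$, which carries the $1$-form $\delta=W_adZ^a$. A surface in this quadric determines a five-manifold, whose points consist of a point $(Z,W)$ of the surface and a flag $([e_0],[e^3])$ with $W(e_0)=e^3(Z)=0$. Complete the flag to a unimodular frame with $e_2=Z$ and $e^2=W$. Then $x,u,\alpha$ are a coframe along the fibres, whilst $y=-dW(e_0)$ and $w=e^3(dZ)$ vanish there. So the five-manifold maps to $C$ by a local diffeomorphism wherever $y\wedge w\ne0$, and there we obtain a spin-frame.

\begin{Theorem}\label{flat_thm}
Locally, the spin-frames with vanishing torsion on the flat model are exactly those obtained in this way from surfaces on which
\begin{equation}\label{surface}
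\delta\wedge dZ^d=\tfrac94\,\epsilon^{abcd}W_a\,dW_b\wedge dW_c,\qquad
\delta\wedge dW_d=-\tfrac1{12}\,\epsilon_{abcd}Z^a\,dZ^b\wedge dZ^c.
\end{equation}
\end{Theorem}
\begin{proof}
For a spin-frame obtained from a surface, $r,k,\delta$ are combinations of $y$ and $w$. So (\ref{six}) reduces to
\[\delta\wedge w=\tfrac92\,y\wedge k,\qquad\delta\wedge y=-\tfrac16\,w\wedge r.\]
These are the contractions of (\ref{surface}) with $e^3$ and $e_0$. The contractions with $W$ and $Z$ hold trivially. Since $e^3$ and $e_0$ range over open sets of directions in the annihilators of $Z$ and $W$, vanishing torsion is equivalent to (\ref{surface}).

It remains to show that every solution of (\ref{six}) comes from a surface. Adding multiples of $e_0$ to $e_1,e_2$ and multiples of $e_1,e_2$ to $e_3$ preserves the spin-frame. We use this to arrange $r_x=r_w=k_y=k_u=0$. Then
\[r=Iy+\kappa\alpha,\qquad k=Jw+\lambda\alpha,\qquad\delta=\tfrac92Jy-\tfrac16Iw+\delta_\alpha\alpha.\]
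Substitute these into the Maurer--Cartan equations
\begin{align*}
dr&=-x\wedge\eta-(\mu_1-\delta)\wedge r-\sigma\wedge w,& dy&=-k\wedge x-(\delta-\mu_0)\wedge y-\tau\wedge\alpha,\\
dk&=-y\wedge\xi-(\delta-\mu_1)\wedge k-\tau\wedge u,& dw&=-\alpha\wedge\eta-u\wedge r-(\mu_3-\delta)\wedge w,\\
d\delta&=-y\wedge\eta-k\wedge r-\tau\wedge w,& d\alpha&=-u\wedge x-w\wedge y-(\mu_3-\mu_0)\wedge\alpha.
\end{align*}
Let subscripts on $I$ and $J$ denote the coefficients of $dI+(\mu_0+\mu_1)I$ and $dJ+\mu_0J$.

The $u\wedge x$ components of $dr,dk,d\delta$ give $\eta_u=-\kappa$, $\tau_x=-\lambda$, and $\delta_\alpha=0$. The $u\wedge y$ component of $dr$ gives $I_u=0$, and the $x\wedge w$ component of $dk$ gives $J_x=0$. The $u\wedge w$ and $x\wedge y$ components of $d\delta$ then give $\tau_u=\eta_x=0$. Its $u\wedge y$, $x\wedge w$, $u\wedge\alpha$, and $x\wedge\alpha$ components give
\[\tfrac92J_u+\tfrac16I^2=-\kappa,\qquad\tfrac92J^2-\tfrac16I_x=\lambda,\qquad I\kappa=0,\qquad J\lambda=0.\]
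On an open set where $\kappa\ne0$ we would have $I=0$, then $J^3=0$, and then $\kappa=0$. So $\kappa=0$, and similarly $\lambda=0$.

Modulo $y$ and $w$, both $\eta$ and $\tau$ are now multiples of $\alpha$, so $dy\equiv dw\equiv0$. Hence $dr\equiv dk\equiv0$, which forces $\eta\equiv\tau\equiv0$. Thus $de_2$ and $de^2$ are combinations of $y$ and $w$, and they include both as components. The map $(Z,W)=(e_2,e^2)$ therefore has rank two, and its image is the required surface.
\end{proof}

Flat saucers have $k_2=r_1=0$, so they have $\delta=0$. There are many other solutions. Let $q(t)$ and $q^*(t)$ be curves in $\R^3$ with
\[q^*\cdot q=1,\qquad (q^*)'=q\times q',\qquad q'\ne0,\]
for example $q=(1,t,0)$ and $q^*=(1,0,t)$. These are the integral curves of the flat $(2,3,5)$-distribution in the form studied in \cite{BHN}. Using $q^*\times(q^*)'=-q'$, substitution shows that
\[Z=\big(e^sq,\ \tfrac{27}4e^{-3s}\big),\qquad W=\big(\tfrac32e^{-s}q^*,\ -\tfrac2{27}e^{3s}\big)\]
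satisfies (\ref{surface}), with $\delta=3\,ds$.

\section{Spin-frames in the presence of curvature}\label{curved}
One might expect that Weyl curvature would leave room only for saucers. This is not so, and we begin by describing the exceptions.

Let $z$ be a complex co\"ordinate on the plane, with Laplacian $\Delta$ and Hodge star $*$, so that $df+i{*df}=2f_z\,dz$. For $\varepsilon=\pm1$ and $j\in\{0,1\}$, consider
\begin{equation}\label{toda}
\Delta U_1=-48\varepsilon e^{2U_1}-2je^{2U_2},\qquad\Delta U_2=72\varepsilon e^{2U_1}+4je^{2U_2}.
\end{equation}
For $j=1$ this is a real form of the Toda system for the Cartan matrix $\left(\begin{smallmatrix}2&-1\\-3&2\end{smallmatrix}\right)$ of $G_2$. Let $M$ have co\"ordinates $(z,\chi)$. With an extra angle $\vartheta$ and $\varsigma=\frac12(d\chi-{*dU_2})$, define
\begin{equation}\label{todaforms}
\begin{g athered}
\theta^1+i\theta^2=e^{U_1+i\vartheta}dz,\qquad\mu+i\mu^*=je^{U_2+i\chi}dz,\\
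\theta^0=\varepsilon(\varsigma+\mu^*),\qquad\omega={*dU_1}-d\vartheta-\varsigma.
\end{gathered}
\end{equation}
Then $\theta^0,\theta^1,\theta^2$ is a circle of coframes on $M$, with dual frames $e_0,e_1,e_2$. With $\nu=\varepsilon$, differentiation gives
\begin{equation}\label{todastructure}
\begin{aligned}
d\theta^0&=-2\mu\wedge\theta^0-36\theta^{12},& d\theta^1&=-\mu\wedge\theta^1+(\omega+\nu\theta^0)\wedge\theta^2,\\
d\omega&=-12\nu\theta^{12},& d\theta^2&=-\mu\wedge\theta^2-(\omega+\nu\theta^0)\wedge\theta^1.
\end{aligned}
\end{equation}
So, with $\ell=\sqrt3$, the matrix
\begin{equation}\label{todaconnection}
(\omega^a{}_b)=\begin{pmatrix}2\mu&-6\ell\theta^1-18\theta^2&18\theta^1-6\ell\theta^2\\ \nu\theta^2&\mu&-\omega\\ -\nu\theta^1&\omega&\mu\end{pmatrix}
\end{equation}
defines a torsion-free connection on $M$. Parameterise an open subset of $C$ by $p=\theta^2+a\theta^0$. The spin-frame defined, as in Section~\ref{saucers}, by
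\[D_0=e_0+a(\ell e_1-e_2),\qquad D_1=e_1,\qquad e=e_2\]
is said to be of \emph{Toda type}.

\begin{Theorem}\label{curved_thm}
A spin-frame of Toda type has vanishing torsion, is not given by saucer data, and lies over a projective structure whose Weyl tensor is nowhere zero. Conversely, suppose that the Weyl tensor of $M$ is nowhere zero and that a spin-frame on an open subset of $C$ has vanishing torsion. Then, near every point of a dense open subset, it is given by saucer data or is of Toda type.
\end{Theorem}
\begin{proof}
We start with the converse. Put $K=k_0$. By (\ref{eight}) and (\ref{projective}), vanishing torsion means
\begin{gather}
r_3=B_3=0,\qquad B_2=2r_1+12k_3,\qquad4r_0+B_1+6k_2=0,\qquad B_0=0,\label{first}\\
p(R(D_0,D_1)D_1)=-6K,\qquad p(R(D_0,D_1)D_0)=0.\label{second}
\end{gather}
As the Weyl tensor is non-zero, $K$ does not vanish on any open subset of a fibre. For the curvature forms of a frame $e_0,e_1,e_2$, we write $\Omega^a{}_b(ij)=\Omega^a{}_b(e_i,e_j)$. The first Bianchi identity is
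\[\Omega^a{}_0(12)-\Omega^a{}_1(02)+\Omega^a{}_2(01)=0.\]

\emph{A curve of frames.} The spin-frame is unchanged if we add a vector in $\ker p$ to $e$, or replace $(D_0,D_1,e)$ by $(f_0D_0,f_1D_1,f_1^3f_0^{-1}e)$. Take $\nabla$ to preserve a volume form of suitable sign, and make the frame unimodular. Then $\nabla D_1=rD_0-\frac14BD_1-\varphi_1e$. So $D_1$ is constant along $X_3$ and traces out a curve $e_1(\tau)$ in each tangent space of $M$, with $e_1'\notin\ker p$. For a suitable parameter $\tau$, we may extend it to a unimodular frame with
\[e_1'=e_2,\qquad e_2'=\sigma e_0+\lambda e_1,\qquad e_0'=\Lambda_1e_1+\Lambda_2e_2.\]
We may then take $p=\theta^2+a\theta^0$, $e=e_2$, and $D_0=e_0-ae_2+ce_1$ for some function $c$. In terms of the connection forms of $e_0,e_1,e_2$, put
\[\beta=\omega^0{}_0-3\omega^1{}_1+\omega^2{}_2,\qquad\zeta^b=\omega^b{}_0-a\omega^b{}_2+c\omega^b{}_1.\]
For any connection in the projective class, (\ref{projective}) gives
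\begin{gather*}
r=\omega^0{}_1,\qquad B=\beta+4cr,\qquad k=\zeta^1-c\zeta^0+dc,\\
\varphi_0=da-\zeta^2-a\zeta^0,\qquad\varphi_1=-\omega^2{}_1-ar.
\end{gather*}
Both $r$ and $\beta$ vanish on vertical vectors. Since $X_3=\partial_a$, we have $k_3=c_a$ and $B_2=0$. Hence
\[c=\ell a+c_0,\qquad\mbox{where } r(e_1)=-6\ell,\]
and $\ell,c_0$ are independent of $a$. With $\kappa=r(e_2)+6\ell^2$, we obtain
\begin{equation}\label{ingredients}
\begin{gathered}
r_0=r(e_0)-6\ell c_0-\kappa a,\qquad B_0=\beta(D_0)+4cr_0,\qquad B_1=\beta(e_1)-24\ell c,\\
\tfrac13k_2=\Lambda_1+\ell\Lambda_2+c_0'+\ell c_0+(\ell'+\ell^2-\lambda+\sigma c_0)a.
\end{gathered}
\end{equation}
For the moment, absorb $c_0e_1$ into $e_0$. The highest powers of $a$ in the last two equations of (\ref{first}) give $\ell\kappa=0$ and $\lambda=\ell'-\frac13\ell^2-\frac29\kappa$.

Where $\kappa\ne0$ we have $\ell=0$ and $k=\omega^1{}_0-a\omega^1{}_2$. Also $\omega^2{}_1(X_0)=-ar_0$. So $K$ is a polynomial in $a$ with leading term $-\lambda\kappa a^3=\frac29\kappa^2a^3$. But (\ref{second}) shows that $K$ has degree at most two. Therefore
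\begin{equation}\label{lambda}
\kappa=0,\qquad\lambda=\ell'-\tfrac13\ell^2.
\end{equation}

\emph{The curve spans a plane.} Suppose that $\sigma\ne0$ on an open set. At each point of $M$, the volume form identifies $p$ with the bivector $D_0\wedge D_1$, so $p\circ R(D_0,D_1)$ is quadratic in $p$. Its cross product with $p$ is a non-zero cubic map $T^*M\to TM$, and (\ref{second}) says that this is parallel to $D_0$. Divide by the greatest common divisor of its components. We obtain a map $Q$ with $p(Q(p))=0$ and with finitely many zeros in the complex projective plane.

As $e_1,e_1',e_1''$ are independent, the line $\{p:p(e_1(\tau))=0\}$ misses these zeros for generic $\tau$. On this line $D_0=e_0+a(\ell e_1-e_2)$ has degree one. So $Q$ is linear, hence skew, and $D_0$ lies in a plane that depends only on the point of $M$. It follows that $k_2=0$. Comparing (\ref{ingredients}) with (\ref{lambda}) gives $\ell=\lambda=\Lambda_1=0$, so $\theta^1$ is independent of $\tau$.

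Now $B_0=0$ says that $(\nabla_w\theta^1)(e_1(\tau))=0$ for all $w\in\ker\theta^1$. The vectors $e_1(\tau)$ span $TM$, so $\nabla_w\theta^1=0$. Hence $K=-(\nabla_{D_0}\theta^1)(D_0)=0$, a contradiction.

Thus $\sigma=0$, and $\theta^0$ is a $1$-form on $M$. Let $h=-\nabla\theta^0$, restricted to $P=\ker\theta^0$. We know that $h_{11}=-6\ell$ and $h_{21}=-6\ell^2$. Differentiating in $\tau$ and using (\ref{lambda}) gives
\[h_{12}=6\ell^2-6\ell',\qquad h_{22}=-6\ell\ell'-2\ell^3,\qquad\det h=48\ell^4.\]
Since $e_1\wedge e_2$ is independent of $\tau$, so is $\ell$. On a dense open set, either $\ell$ vanishes locally or it is non-zero.

\emph{The case $\ell=0$.} Here $h=0$ and $\lambda=0$. As in the proof of Theorem~\ref{saucer_thm}, we may arrange that $\theta^0=dx$ and $\nabla dx=0$. There is now a frame $e_0,e_1,e_2$ on $M$ with
\[p=\theta^2+a\theta^0+b\theta^1,\qquad D_1=e_1-be_2,\qquad D_0=e_0-ae_2+cD_1,\qquad e=e_2,\]
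where $c$ is independent of $a$. In this frame $r=0$ and
\begin{gather*}
B=\omega^2{}_2-3\omega^1{}_1+4b\,\omega^1{}_2,\qquad k=\omega^1{}_0-a\omega^1{}_2+c(\omega^1{}_1-b\omega^1{}_2)+dc,\\
\varphi_1=db-\omega^2{}_1+b(\omega^2{}_2-\omega^1{}_1)+b^2\omega^1{}_2.
\end{gather*}
So (\ref{first}) gives $B(e_2)=0$, $B(e_1)=18c_b$, and $B(e_0)=-18cc_b$. Since $B$ is affine in $b$, so is $c$. Adjusting $e_0$, we have $c=mb$. If $m$ vanishes identically, these are saucer data.

We show that $m\ne0$ is impossible. Rescaling $(e_1,e_2)$ by $(f,f^3)$ multiplies $m$ by $f$, so we may take $m=-1$. Write $\mu=\omega^1{}_1$, $\omega=\omega^2{}_1$, and $\chi=\omega^1{}_0-\omega$, with components in the coframe $\theta^0,\theta^1,\theta^2$ denoted by subscripts. Then
\[\omega^2{}_2=3\mu-18\theta^1,\qquad\omega^1{}_2=-\tfrac92\theta^0,\qquad K=\chi(D_0)+b\mu(D_0)+9b^2+\tfrac92a,\]
where $D_0=e_0-be_1+(b^2-a)e_2$. Consequently
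\begin{equation}\label{twocurvatures}
\Omega^1{}_2=\theta^0\wedge(81\theta^1-9\mu),\qquad
\Omega^2{}_2-3\Omega^1{}_1=-18\big(\theta^0\wedge\chi-\mu\wedge\theta^1+\tfrac92\theta^{02}\big).
\end{equation}
With each $\Omega$ standing for $\Omega(01)-b\,\Omega(02)+a\,\Omega(12)$, equations (\ref{second}) read
\[\Omega^2{}_1+b(\Omega^1{}_1-\Omega^2{}_2)-b^2\Omega^1{}_2=-6K,\qquad
\Omega^2{}_0+b\Omega^1{}_0-a\Omega^2{}_2-ab\Omega^1{}_2=-6bK.\]
The coefficient of $b^4$ in the second equation gives $\mu_2=0$. Its left hand side then has degree at most two, so $K$ is affine. Thus
\[\mu_1=\chi_2+9,\qquad K=\chi_0+K_1b+K_2a,\qquad K_1=\mu_0-\chi_1,\qquad K_2=\tfrac92-\chi_2.\]
Put $\rho=\Omega^1{}_2(01)=81-9\mu_1$. Take the coefficients of $a,b,b^2$ in the first equation and of $a,ab$ in the second. With the Bianchi identity, they give
\begin{gather*}
\Omega^2{}_1(12)=-6K_2,\qquad2\Omega^1{}_1(02)=\rho-6K_2,\qquad\Omega^1{}_1(01)=3\Omega^2{}_2(01)-6K_1,\\
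\Omega^2{}_2(02)=\Omega^1{}_1(02)+\rho,\qquad\Omega^1{}_0(12)=\Omega^1{}_1(02)-\rho.
\end{gather*}
Comparison with (\ref{twocurvatures}) yields $\chi_2=-9$ and $\Omega^2{}_2(01)=0$. Hence $\mu=\mu_0\theta^0$ and
\begin{equation}\label{values}
\Omega^1{}_1(01)=-6K_1,\qquad\Omega^1{}_1(02)=0,\qquad\Omega^2{}_1(12)=\Omega^1{}_0(12)=-81.
\end{equation}
Now $\Omega^1{}_1=(d\mu_0+\frac92\omega)\wedge\theta^0$. So, on a surface $x={\rm const}$, we have
\begin{gather*}
d\theta^1=0,\qquad d\theta^2=(\omega_2+18)\theta^{12},\qquad d\omega=(18\omega_2-81)\theta^{12},\\
d\mu_0+\tfrac92\omega=6K_1\theta^1,\qquad\chi=(\mu_0-K_1)\theta^1-9\theta^2.
\end{gather*}
It follows that $d\mu_0\wedge\theta^1=\frac92\omega_2\theta^{12}$ and $dK_1\wedge\theta^1=\frac34d\omega$. Therefore, on this surface,
\[\Omega^1{}_0=d\omega+d\chi=\tfrac14d\omega-\big(\tfrac92\omega_2+162\big)\theta^{12}=-\tfrac{729}4\theta^{12},\]
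contradicting (\ref{values}).

\emph{The case $\ell\ne0$.} Rescale $e_0$, $e_2$, and $\tau$ so that $\ell=\sqrt3$. Then $\lambda=-1$, so the frame $e_1,e_2$ of $P$ rotates through the angle $\tau$. Also $h_{11}=h_{22}=-6\ell$ and $h_{12}=-h_{21}=18$. We now take $e_0$ to be a vector field on $M$, so that $\Lambda_1=\Lambda_2=0$, and restore $c_0$. By (\ref{first}) and (\ref{ingredients}),
\[\beta(e_2)=\ell\big(\beta(e_1)+4r(e_0)\big)-72c_0,\qquad\beta(e_1)+4r(e_0)=30\ell c_0-18c_0'.\]
As functions of $\tau$, $r(e_0)$ has frequency $1$, whilst $\beta(e_1)$ and $\beta(e_2)$ have frequencies $1$ and $3$. So $c_0$ has frequencies $1$ and $3$. If the coefficients of $e^{3i\tau}$ in $c_0$ and $\beta(e_1)$ are $\mathsf c$ and $\mathsf b$, then that in $\beta(e_2)$ is $i\mathsf b$. Hence
\[(\ell-i)\mathsf b=72\mathsf c,\qquad\mathsf b=(30\ell-54i)\mathsf c,\]
which force $\mathsf c=0$. Adding a section $Y^1e_1+Y^2e_2$ of $P$ to $e_0$ subtracts $Y^1+\ell Y^2$ from $c_0$. So we may take $c_0=0$.

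A projective change achieves $r(e_0)=0$ and $\omega^1{}_0(e_1)+\omega^2{}_0(e_2)=0$. The equations just displayed, together with $B_0=0$, then say that $\beta=0$ for all $\tau$. So the connection has the form (\ref{todaconnection}), except that, so far,
\[\omega^1{}_0=Y^1\theta^0+s_1\theta^1+(s_2+\nu)\theta^2,\qquad\omega^2{}_0=Y^2\theta^0+(s_2-\nu)\theta^1-s_1\theta^2.\]
Here $\nu$, $(Y^1,Y^2)$, and $(s_1,s_2)$ have frequencies $0$, $1$, and $2$. Since $r_0=0$, we find
\[K=(\omega^1{}_0+\ell\omega^2{}_0)(D_0)=Y^1+\ell Y^2+(2\ell s_1+2s_2-4\nu)a.\]
With each $\Omega$ standing for $\Omega(01)+a\,\Omega(12)$, equations (\ref{second}) read
\begin{equation}\label{last}
\Omega^2{}_1+a\Omega^0{}_1=-6K,\qquad\Omega^2{}_0+a(\Omega^0{}_0-\Omega^2{}_2)-a^2\Omega^0{}_2=6\ell aK.
\end{equation}
With $b,c\in\{1,2\}$, the relevant curvature forms are
\begin{gather*}
\Omega^0{}_b=h_{cb}\,\theta^0\wedge\omega^c{}_0,\qquad\Omega^2{}_1=d\omega+\omega^2{}_0\wedge\omega^0{}_1,\\
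\Omega^0{}_0=2d\mu+\omega^0{}_c\wedge\omega^c{}_0,\qquad\Omega^2{}_2=d\mu+\omega^2{}_0\wedge\omega^0{}_2.
\end{gather*}
The first equation of (\ref{last}) becomes $d\omega(01)=-6Y^1$ and $d\omega(12)=24s_2-12\nu$. As $d\omega$ is a $2$-form on $M$, it follows that $s_1=s_2=0$ and $d\omega(02)=-6Y^2$. By the Bianchi identity, the coefficient of $a$ in the second equation is
\[\Omega^2{}_1(02)+(\Omega^0{}_0-2\Omega^2{}_2)(01)=6\ell(Y^1+\ell Y^2).\]
The left hand side equals $6\ell Y^1-78Y^2$. So $Y^2=0$ for all $\tau$, and hence $Y^1=0$. We have obtained (\ref{todastructure}) and (\ref{todaconnection}), with $K=-4\nu a$. In particular, $\nu\ne0$.

\emph{Integration.} Rescaling $(e_0,e_1,e_2)$ by $(f^2,f,f)$ achieves $\nu=\varepsilon=\pm1$. Differentiating the equations for $d\omega$ and $d\theta^0$ gives $\mu\wedge\theta^{12}=0$ and $d\mu\wedge\theta^0=0$. So $\mu$ is the real part of a multiple $\varrho=\mu+i\mu^*$ of $\theta=\theta^1+i\theta^2$. With $\varsigma=\varepsilon\theta^0-\mu^*$, we have
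\[d\theta=-i(\omega+\varsigma)\wedge\theta.\]
Thus $\theta\bar\theta$ descends to a metric on a surface. In isothermal co\"ordinates, $\theta=e^{U_1+i\vartheta}dz$ and $\omega+\varsigma={*dU_1}-d\vartheta$. In particular, $d\varsigma$ is a multiple of $\theta^{12}$.

The form $\Theta=d\varrho-2i\varsigma\wedge\varrho$ is divisible by $\theta$, and
\[\operatorname{Im}\Theta=-2\mu\wedge\mu^*-36\varepsilon\theta^{12}-d\varsigma,\qquad\operatorname{Re}\Theta=d\mu+2\varepsilon\theta^0\wedge\mu^*.\]
The first identity shows that $\Theta=g\theta^{12}$ for some function $g$. The second shows that $g$ is imaginary. But $d\Theta=2i\varsigma\wedge\Theta$ gives $dg(e_0)=2i\varepsilon g$, so $g=0$.

Where $\varrho\ne0$, write $\varrho=e^{U_2+i\chi}dz$ and set $j=1$. Then $\Theta=0$ says that $U_2$ is a function on the surface and that $\varsigma=\frac12(d\chi-{*dU_2})$. Where $\varrho$ vanishes identically, set $j=0$. There we may write $\varsigma$ in the same form by solving a Poisson equation for $U_2$. In both cases we have (\ref{todaforms}), and the equations for $d\omega$ and $d\theta^0$ are (\ref{toda}).

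\emph{The first assertion.} For a spin-frame of Toda type, $\beta=0$ and
\[r_0=0,\qquad r_1=-6\ell,\qquad B_1=-72a,\qquad k_2=12a,\qquad k_3=\ell,\qquad K=-4\varepsilon a.\]
So (\ref{first}) holds. The first equation of (\ref{last}) and the coefficient of $a$ in the second hold by the calculations above. The other coefficients are $\Omega^2{}_0(01)=0$, $d\mu(12)=0$, and $\Omega^0{}_2(12)=0$. These hold because
\[\Omega^2{}_0=2\varepsilon\mu\wedge\theta^1-\theta^{02},\qquad\mu(e_0)=0,\qquad d\mu\wedge\theta^0=0,\qquad\Omega^0{}_2\wedge\theta^0=0.\]
So the torsion vanishes. Since $K$ is not identically zero on any fibre, the Weyl tensor is nowhere zero. Since $k_2\not\equiv0$, the spin-frame is not given by saucer data.
\end{proof}

On a dense open subset of any projective three-manifold, the Weyl tensor either vanishes locally or is non-zero. Theorems~\ref{saucer_thm}, \ref{flat_thm}, and~\ref{curved_thm} therefore give the classification stated in the introduction.

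\end{document}
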